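\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Truncated powers of the Laplacian]
{Truncated powers of the Laplacian and a P\'olya criterion on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On every complete $d$-dimensional manifold with nonnegative Ricci curvature, the Riesz means
$$
 \big(1-\sqrt{-\Delta}/R\big)_+^\delta, \qquad R>0,
$$
are shown to have nonnegative kernels if $\delta\ge\max\{d+1,\delta_0\}$, where $\delta_0$ is an absolute constant. For $d\le3$ it is enough that $\delta\ge5$. The sphere shows that $\delta\ge d$ is necessary. On an arbitrary closed manifold, the kernels are positive for all large $R$ if $\delta>d$. These results carry the positivity phenomenon of Fej\'er and Kogbetliantz to spaces without symmetry, answer a question of Gariboldi and Gigante, and give a P\'olya criterion for functions of the Laplacian. The main tool is a Harnack inequality for the heat kernel in complex time.
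\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $d$ without boundary, with geodesic distance $\rho$ and Laplacian $\Delta\le0$, and put $L:=\sqrt{-\Delta}$. If $M=\RR^d$ and $\varphi$ is bounded and continuous on $[0,\infty)$, then Bochner's theorem shows that the following are equivalent:
\begin{enumerate}
\item[(A)] all matrices $[\varphi(\rho(x_i,x_j))]$ are nonnegative definite;
\item[(B)] the operator $\varphi(L)$ maps nonnegative functions to nonnegative functions.
\end{enumerate}
The truncated power $\varphi(\lambda)=(1-\lambda/R)_+^\delta$ has these properties when $\delta\ge\frac{d+1}2$ (\cite{A1,G1}), and P\'olya's criterion on $\RR^d$ follows by taking mixtures in $R$.

On a curved space, (A) and (B) are different problems. For the truncated power on the sphere, (A) was conjectured in \cite{BCX}. Xu \cite{X} proved it for $\delta\ge\lceil\frac{d+1}2\rceil$ and treated the other compact two-point homogeneous spaces, and Lu \cite{Lu} reached $\delta\ge\frac{d+1}2$ on spheres and real projective spaces. For general compactly supported functions, (A) does not pass from $\RR^d$ to $\SS^d$ when $d$ is even (\cite{Ge,HZ}).

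Problem (B) is the older one. Let $K_R^\delta$ be the smooth kernel of the Riesz mean $S_R^\delta:=(1-L/R)_+^\delta$. If $M$ is closed, with a real orthonormal eigenbasis $Le_j=\lambda_je_j$, then
$$
 K_R^\delta(x,y)=\sum_{\lambda_j<R}\Big(1-\frac{\lambda_j}R\Big)^\delta e_j(x)e_j(y).
$$
This kernel is always positive definite, and the issue is its sign. For the circle, $\delta=1$ and integer $R$, it is the Fej\'er kernel. Kogbetliantz \cite{K} proved that the closely related Ces\`aro means of order $d$ are positive on $\SS^d$. The extension to Jacobi series, and so to the compact two-point homogeneous spaces, was conjectured by Askey \cite{A2} and proved by Gasper \cite{G2}. Travaglini \cite{T} constructed nonnegative Fej\'er kernels on compact Lie groups.

All of these results rest on explicit special functions. On a general closed manifold, Gariboldi and Gigante \cite{GG} constructed kernels of bounded spectrum that are nonnegative up to a small error, and left open whether exactly nonnegative ones exist. This leads to the following problem.

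\begin{prob}\label{prob}
For which manifolds, and for which $\delta$, is $K_R^\delta\ge0$?
\end{prob}

We show that no symmetry is needed. If $\Ric\ge0$, an exponent depending only on $d$ works for all $R$, and for large $d$ we determine the best such exponent to within $1$. For closed manifolds and large $R$, the critical exponent is exactly $d$.

Section 2 contains the statements. Section 3 contains the proofs, in which $K_R^\delta$ is written as an integral of the heat kernel over real and complex times.

\section{Main Results}

\begin{thm}\label{thm:main}
There is an absolute constant $\delta_0$ with the following property. If $\Ric\ge0$ on $M$ and
$$
 \delta\ge\max\{d+1,\delta_0\},
$$
then $K_R^\delta(x,y)\ge0$ for all $x,y\in M$ and all $R>0$. If $d\le3$, the same conclusion holds for $\delta\ge5$.
\end{thm}

The manifold need not be compact, and no bound on its injectivity radius or upper bound on its curvature is assumed. The constant $\delta_0$ comes from a limit involving the Hermite polynomials, and we have not computed it. For closed manifolds the curvature condition can be dropped.

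\begin{thm}\label{thm:closed}
Let $M$ be any closed manifold.
\begin{enumerate}
\item If $\delta>d$, there are $c,R_0>0$ such that
$$
 K_R^\delta(x,y)\ge\frac{c\,R^d}{(1+R\rho(x,y))^{d+1}},\qquad x,y\in M,\quad R\ge R_0.
$$
\item There is $\delta(M)$ such that $K_R^\delta\ge0$ for all $R>0$ if $\delta\ge\delta(M)$.
\end{enumerate}
\end{thm}

The kernels in (1) have integral $1$ and satisfy $K_R^\delta(x,x)\ge cR^d$, so they answer the question of \cite{GG}. The exponent $d$ cannot be lowered.

\begin{prop}\label{prop:sphere}
If $M=\SS^d$ and $0\le\delta<d$, then $K_R^\delta(x,-x)<0$ for some arbitrarily large values of $R$.
\end{prop}

Hence the least exponent $\delta_*(d)$ that works for all $R$ on all $d$-manifolds with $\Ric\ge0$ satisfies
\begin{equation}\label{eq:gap}
 d\le\delta_*(d)\le d+1\qquad\text{for } d\ge\delta_0-1.
\end{equation}
We also obtain a criterion of P\'olya type.

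\begin{cor}\label{cor:polya}
Let $n$ be an integer that is an admissible value of $\delta$ for $M$ in Theorem \ref{thm:main} or in Theorem \ref{thm:closed}(2). Let $\varphi$ be continuous on $[0,\infty)$ with $\varphi(0)=1$ and $\varphi(\infty)=0$. Assume that $(-1)^j\varphi^{(j)}$ is nonnegative, nonincreasing and convex on $(0,\infty)$ for $0\le j\le n-1$. Then $\varphi(L)$ preserves nonnegativity and integrals. In particular, it is a contraction on $L^p(M)$ for $1\le p\le\infty$.
\end{cor}

Curvature enters through one inequality. We say that $M$ satisfies $(\mathrm{LY}_N)$ if
$$
 \Delta\log q\ge-\frac N{2t}
$$
for every bounded positive solution of $\partial_tq=\Delta q$ on $M\times(0,\infty)$. Li and Yau \cite{LY} proved that $\Ric\ge0$ implies $(\mathrm{LY}_d)$. Let $p_z$ denote the kernel of $e^{z\Delta}$ for $\re z>0$.

\begin{thm}\label{thm:harnack}
Assume $(\mathrm{LY}_N)$. If $0<a<b$ and $z$ lies in the closed disk with diameter $[a,b]$, then
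$$
 |p_z(x,y)|\le\Big(\frac ba\Big)^{\frac N2\cdot\frac{b-\re z}{b-a}}\,p_b(x,y),\qquad x,y\in M.
$$
\end{thm}

For $z=a$ this is the Harnack inequality of \cite{LY} at a fixed point, with equality on the diagonal of $\RR^N$. Gaussian upper bounds for $|p_z|$ are well known (\cite{D,CS}) and are a standard tool for spectral multipliers. Their constants are too large for our purpose, since a loss of $C^N$ would spoil the exponent $d+1$. Our proof is a form of the Davies--Gaffney weighted energy method \cite{D}, with a quotient of two solutions of the heat equation as the weight.

\section{Positive integrals of the heat kernel}

Throughout, $f$ and $g$ are nonnegative functions in $C_c^\infty(M)$, and
$$
 P(z):=\la e^{z\Delta}f,g\ra .
$$
The kernel $K_R^\delta$ is nonnegative if $\la S_R^\delta f,g\ra\ge0$ for all such $f,g$. As in \cite[Lemma 3.1]{X}, positivity persists when the exponent is increased, because
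\begin{equation}\label{eq:RL}
 (R-\lambda)_+^{\delta'}=\frac{\Gamma(\delta'+1)}{\Gamma(\delta+1)\Gamma(\delta'-\delta)}
 \int_0^R(R-r)^{\delta'-\delta-1}(r-\lambda)_+^\delta\,dr,\qquad\delta'>\delta .
\end{equation}

The first lemma supplies the speed at which we run the heat flow in the proof of Theorem \ref{thm:harnack}. Write $\kappa=1-2t$.

\begin{lem}\label{lem:path}
For $0<a<1$ there is a continuous function $\xi_0:[0,1]\to(0,1]$ such that, with $\Phi_0:=\big(\xi_0+\kappa^2(\xi_0-\xi_0^2)\big)^{1/2}$,
$$
 \int_0^1\xi_0\,dt=a,\qquad\int_0^1\frac{1-\Phi_0}{t(1-t)}\,dt=2\log\frac1a .
$$
\end{lem}

\begin{proof}
We take $\xi_0$ even in $\kappa$. For $0<\kappa\le1$ put $c=\frac{1-\kappa^2}{2\kappa}$ and $\ell=\frac{1+\kappa^2}{2\kappa}=\sqrt{1+c^2}$, and define
$$
 \xi_0=\frac\ell\kappa\Big(1-\frac c{\sqrt{a^2+c^2}}\Big).
$$
Then $0<\xi_0\le(\ell-c)/\kappa=1$, and $\xi_0\to a^2$ as $\kappa\to0$. Also
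$$
 \Phi_0^2=\ell^2-(\ell-\kappa\xi_0)^2=\frac{\ell^2a^2}{a^2+c^2}.
$$
Since $dc=-\ell\,d\kappa/\kappa$ and $t(1-t)=\kappa c/2$, the two integrals become
$$
 \int_0^\infty\Big(1-\frac c{\sqrt{a^2+c^2}}\Big)dc
 \quad\text{and}\quad
 2\int_0^\infty\Big(\frac1{\sqrt{1+c^2}}-\frac1{\sqrt{1+c^2/a^2}}\Big)\frac{dc}c .
$$
The first equals $a$. The second is a Frullani integral and equals $2\log(1/a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
It suffices to prove the inequality with $P$ in place of $p$. Since $(\mathrm{LY}_N)$ is invariant under scaling of the metric, we may take $b=1$. Then $z=a+(1-a)\vartheta$ with $|\vartheta|^2\le\theta:=\re\vartheta$, and the claim is
\begin{equation}\label{eq:claim}
 |P(z)|\le a^{-N(1-\theta)/2}P(1).
\end{equation}
Define on $[0,1]$
$$
 \zeta=\xi_0+(1-\xi_0)\vartheta,\qquad\xi=\re\zeta,\qquad\gamma=\xi-|\zeta|^2,\qquad\Phi=(\xi+\kappa^2\gamma)^{1/2}.
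$$
We have $\int_0^1\zeta\,dt=z$, $\xi=(1-\theta)\xi_0+\theta>0$ and $|\zeta|^2\le(1-\theta)\xi_0^2+\theta$. Hence $\gamma\ge0$ and $\Phi^2\ge(1-\theta)\Phi_0^2+\theta$. By the concavity of the square root,
\begin{equation}\label{eq:Phi}
 1-\Phi\le(1-\theta)(1-\Phi_0).
\end{equation}

Fix $\varepsilon>0$ and set
$$
 q=e^{t\Delta}f+\varepsilon,\qquad Q=e^{(1-t)\Delta}g+\varepsilon,\qquad
 F=\exp\Big(\Big(\int_0^t\zeta\Big)\Delta\Big)f .
$$
We estimate $I(t)=\int_ME|F|^2$ with the weight $E=Q/q$. Let $A=\nabla\log q$, $B=\nabla\log Q$, $S=A+B$ and $D=B-A$. Then
$$
 \nabla E=ED,\qquad\partial_tE=-E\big(\dv S+\tfrac12|S|^2+\tfrac12|D|^2\big).
$$
The functions $q^{\pm1}$, $Q^{\pm1}$, $\partial_tq$ and $\partial_tQ$ are bounded. From $|A|^2+\dv A=\partial_tq/q$ and $(\mathrm{LY}_N)$, we see that $A$ and $\dv A$ are bounded on $M$ for each $t\in(0,1)$, and likewise for $B$. As $M$ is complete and $F,\nabla F,\Delta F\in L^2$, the integrations by parts below are valid.

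Let $V$ be a real linear combination of $A$ and $B$ with coefficients depending only on $t$. Differentiating $I$ and adding $\int_M\dv(E|F|^2V)=0$, we get
\begin{align*}
 I'=\int_ME\Big[&-2\xi|\nabla F|^2+2\re\big(\bar F\,\nabla F\cdot(V-\zeta D)\big)\\
 &+|F|^2\big(\dv(V-S)+V\cdot D-\tfrac12|S|^2-\tfrac12|D|^2\big)\Big].
\end{align*}
The first two terms in the bracket add up to at most $|F|^2|V-\zeta D|^2/(2\xi)$. Therefore
$$
 I'\le\int_ME|F|^2\Big[\dv(V-S)+\frac{|V|^2-\xi|S|^2-\gamma|D|^2}{2\xi}\Big].
$$
Choose
$$
 V=\frac{\xi S-\kappa\gamma D}\Phi=\mu_+A+\mu_-B,\qquad\mu_\pm=\frac{\xi\pm\kappa\gamma}\Phi .
$$
The Cauchy--Schwarz inequality gives $|V|^2\le\xi|S|^2+\gamma|D|^2$, and also $\mu_\pm^2\le\xi+\gamma=1-|1-\zeta|^2\le1$. Since $1-\mu_\pm\ge0$, we can apply $(\mathrm{LY}_N)$ to $q$ and $Q$:
$$
 \dv(V-S)\le\frac N2\Big(\frac{1-\mu_+}t+\frac{1-\mu_-}{1-t}\Big)=\frac N2\,\frac{1-\Phi}{t(1-t)} .
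$$
By \eqref{eq:Phi} and Lemma \ref{lem:path}, it follows that $I(1)\le a^{-N(1-\theta)}I(0)$. Finally,
$$
 I(0)\le\int_MfQ(0)=P(1)+\varepsilon\|f\|_1,\qquad
 |P(z)|^2\le I(1)\int_M\frac{g^2}{E(1)}\le I(1)\big(P(1)+\varepsilon\|g\|_1\big).
$$
Letting $\varepsilon\to0$ proves \eqref{eq:claim}.
\end{proof}

Next we express the truncated power through Gaussians. Let $m\ge1$ be an integer and put $\nu=m+\frac12$. The entire function
$$
 Y(w):=i\,e^{w^2/2}\int_0^\infty e^{-s^2+2iws}(-is)^m\,ds
$$
satisfies $Y''=(w^2-2\nu)Y$, as an integration by parts shows. For real $w$, the Rodrigues formula gives $\im Y(w)=2^{-m-1}\sqrt\pi\,e^{-w^2/2}H_m(w)$, where $H_m$ is the Hermite polynomial. In the quadrant $\re z>0$, $\im z\ge0$, define
\begin{equation}\label{eq:G}
 G(z):=e^{z/2}z^{-(m+1)/2}Y(\sqrt z)=\int_1^{i\infty}e^{z\mu^2}(1-\mu)^m\,d\mu .
\end{equation}
The second expression comes from the substitution $\mu=1+is/\sqrt z$. For $u>0$,
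\begin{equation}\label{eq:h}
 \im G(u)=\frac{\sqrt\pi}{2\sqrt u}\,h(u),\qquad
 h(u):=\frac{H_m(\sqrt u)}{(2\sqrt u)^m}=\prod_j\Big(1-\frac{\alpha_j^2}u\Big),
\end{equation}
where $\alpha_1>\alpha_2>\cdots$ are the positive zeros of $H_m$. They are less than $\sqrt{2\nu}$ (\cite[\S6.32]{Sz}).

Rotating the integral for $Y$ to the ray $\arg s=\pi/4$ and taking absolute values, we obtain $|G(z)|\le m!\,e^{\re z}\big(2|z|(|z|+\im z)\big)^{-(m+1)/2}$. The sequence $m!\,(e/\nu)^\nu$ increases by the concavity of the logarithm, and its limit is $\sqrt{2\pi}$. Thus, for $\eta\ge0$ and $r=\sqrt{1+\eta^2}$,
\begin{equation}\label{eq:Gbound}
 |G(\nu+i\nu\eta)|\le\sqrt{2\pi/\nu}\;\big(2r(r+\eta)\big)^{-(m+1)/2}.
\end{equation}

\begin{lem}\label{lem:rep}
Let $\Gamma$ be a path in the quadrant that starts at $u_0>0$ and eventually runs up the line $\re z=\nu$. For $\lambda\ge0$,
$$
 \frac\pi{m+1}(1-\lambda)_+^{m+1}=\int_{u_0}^\infty e^{-u\lambda^2}\im G(u)\,\frac{du}u
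 -\im\int_\Gamma e^{-z\lambda^2}G(z)\,\frac{dz}z .
$$
\end{lem}

\begin{proof}
Write $G=G_2-G_1$, where the integral in \eqref{eq:G} is taken over $[0,i\infty)$ for $G_2$ and over $[0,1]$ for $G_1$. The function $G_2$ is a polynomial in $z^{-1/2}$ without constant term, so its two contributions cancel by Cauchy's theorem. The function $G_1$ is entire and real on $\RR$, so it contributes
$$
 \lim_{T\to\infty}\frac1{2i}\int_{\nu-iT}^{\nu+iT}\int_0^1e^{z(\mu^2-\lambda^2)}(1-\mu)^m\,d\mu\,\frac{dz}z .
$$
By Perron's formula, in which the convergence is bounded, this limit equals $\pi\int_0^1\mathbf 1_{\mu>\lambda}(1-\mu)^m\,d\mu$.
\end{proof}

By \eqref{eq:h} and \eqref{eq:Gbound}, both integrals converge absolutely and uniformly in $\lambda$. The spectral theorem therefore shows that $\la S_1^{m+1}f,g\ra\ge0$ whenever
\begin{equation}\label{eq:goal}
 \int_\Gamma|P(z)G(z)|\,\frac{|dz|}{|z|}\le\int_{u_0}^\infty P(u)\im G(u)\,\frac{du}u .
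\end{equation}
Let $z_1=\nu(1+i/\sqrt2)$. Our path consists of an arc $\Gamma_0$ from $u_0$ to $z_1$, followed by the vertical ray $\Gamma_1$ from $z_1$. We compare $\Gamma_1$ with $[2\nu,\infty)$ and $\Gamma_0$ with $[u_0,2\nu]$.

\begin{lem}\label{lem:far}
If $M$ satisfies $(\mathrm{LY}_m)$, then
$$
 \int_{\Gamma_1}|PG|\,\frac{|dz|}{|z|}\le\int_{2\nu}^\infty P\,\im G\,\frac{du}u .
$$
\end{lem}

\begin{proof}
For $\eta\ge1/\sqrt2$, pair $z=\nu(1+i\eta)$ with $u=\nu\Lambda/2$, where $\Lambda=2+4\eta^2\ge4$. Then $z$ lies on the circle with diameter $[\nu/2,u]$, and Theorem \ref{thm:harnack} gives
$$
 |P(z)|\le\Lambda^{\frac m2-\frac m{2(\Lambda-1)}}P(u).
$$
Put $T=4\eta r=\sqrt{\Lambda^2-4}$ and $U=2r(r+\eta)=(\Lambda+2+T)/2$. We have $|dz|/|z|=d\eta/r$ and $du/u=8\eta\,d\eta/\Lambda$. By \eqref{eq:h} and \eqref{eq:Gbound}, the left integrand in the variable $\eta$ is at most the right integrand multiplied by
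\begin{equation}\label{eq:ratio}
 \Big[\frac\Lambda T\Big(\frac\Lambda U\Big)^{\frac{m+1}2}\Big]\cdot
 \Big[\frac{\Lambda^{-\frac m{2(\Lambda-1)}}}{h(u)}\Big].
\end{equation}
For $\Lambda\ge4$ we have $T\ge\Lambda-\frac23$. Hence $U\ge\Lambda$ and $2UT=(\Lambda+2)T+\Lambda^2-4\ge2\Lambda^2$. Since $m\ge1$, the first bracket is at most $1$.

For the second bracket, let $v=H_m'/H_m$. On $[\sqrt{2\nu},\infty)$ this function decreases to $0$, and $v'(s)=-v^2+2sv-2m<0$. It therefore stays below the smaller root $s-\sqrt{s^2-2m}$ of the quadratic. Thus
\begin{align*}
 -\log h(2\nu)&=\int_{\sqrt{2\nu}}^\infty\Big(v-\frac ms\Big)ds\\
 &\le\int_{\sqrt{2m}}^\infty\Big(s-\sqrt{s^2-2m}-\frac ms\Big)ds=m\Big(\log2-\frac12\Big)<\frac m5 .
\end{align*}
The product in \eqref{eq:h} shows that $-u\log h(u)$ is nonincreasing for $u\ge2\nu$. Hence $-\log h(u)\le\frac{4m}{5\Lambda}$. Since $\frac{\Lambda\log\Lambda}{2(\Lambda-1)}\ge\frac23\log4>\frac45$, the second bracket in \eqref{eq:ratio} is also at most $1$.
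\end{proof}

It remains to choose $u_0$ and $\Gamma_0$ so that
\begin{equation}\label{eq:near}
 \int_{\Gamma_0}|PG|\,\frac{|dz|}{|z|}\le\int_{u_0}^{2\nu}P\,\im G\,\frac{du}u .
\end{equation}
In low dimensions a vertical segment suffices.

\begin{lem}\label{lem:small}
If $m=4$ and $M$ satisfies $(\mathrm{LY}_3)$, then \eqref{eq:near} holds with $u_0=\nu$ and $\Gamma_0=[\nu,z_1]$.
\end{lem}

\begin{proof}
For $0<v\le1$, pair $z=\nu(1+iv/\sqrt2)$ with $u=\nu(1+v)$. Theorem \ref{thm:harnack} with $a=\nu(1-v/2)$ and $b=u$ gives $|P(z)|\le\frac{1+v}{1-v/2}P(u)$. In \eqref{eq:Gbound} we have $r\ge1$ and $r(r+\eta)\ge1+0.7v+v^2/2$. Comparing the integrands, we see that it is enough to prove
\begin{equation}\label{eq:small}
 \Big(1-\frac v2\Big)\,h(u)\,\Big(\frac{1+0.7v+v^2/2}{1+v}\Big)^{5/2}\ge2^{-3/2}.
\end{equation}
Here $\nu=\frac92$ and $h(u)=1-\frac3u+\frac3{4u^2}$, so
$$
 (1+v)h(u)=\frac13+v+\frac1{27(1+v)}\ge\frac{10}{27}(1+2.6v).
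$$
By Bernoulli's inequality, the last factor on the left of \eqref{eq:small} is at least $(1+\frac v4+\frac{5v^2}4)/(1+v)$. Moreover,
\begin{align*}
 &\big(1-\tfrac v2\big)(1+2.6v)\big(1+\tfrac v4+\tfrac{5v^2}4\big)-(1+v)^2\\
 &\qquad=v\big(0.35-0.525v+0.675v^2\big)+1.625v^3(1-v)\ge0,
\end{align*}
because the quadratic has no real zero. So the left side of \eqref{eq:small} is at least $\frac{10}{27}>2^{-3/2}$.
\end{proof}

For large $m$, the function $\im G$ changes sign on $[\nu,2\nu]$, and we start the path at its last zero. This requires a sharper bound on $Y$. Let $k(\alpha)=\sqrt{2\nu-\alpha^2}$ and $k_1=k(\alpha_1)$. Let $W$ be the constant value of the Wronskian $\im(\bar YY')$ on $\RR$.

\begin{lem}\label{lem:sturm}
Let $m\ge2$. Then $W>0$ and
\begin{align}
 |Y(\alpha+i\beta)|&\le\sqrt{W/k_1}\;e^{-\beta k(\alpha)},&&0\le\alpha\le\alpha_1,\quad\beta\ge0,\label{eq:Yup}\\
 \im Y(\alpha_1+s)&\ge\sqrt{W/k_1}\;\sin k_1s,&&0\le s\le\pi/k_1.\label{eq:Ylow}
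\end{align}
\end{lem}

\begin{proof}
Fix $\alpha$, and put $k=k(\alpha)$ and $v(\beta)=Y(\alpha+i\beta)$. Then $v(\beta)\to0$ as $\beta\to\infty$, and $v''=(k^2+\beta^2-2i\alpha\beta)v$. Hence $|v|''\ge k^2|v|$ wherever $v\ne0$, and $|v(\beta)|-|v(0)|e^{-k\beta}$ cannot have a positive maximum. Thus $|v(\beta)|\le|v(0)|e^{-k\beta}$. The derivative of $|v|^2$ at $0$ is $-2W$, so $W\ge k|Y(\alpha)|^2$. Since $k\ge k_1$, this proves $W>0$ and \eqref{eq:Yup}.

The function $Z=\im Y$ vanishes at $\alpha_1$ and is positive beyond it. So $W=Y(\alpha_1)Z'(\alpha_1)$, and \eqref{eq:Yup} gives $Z'(\alpha_1)\ge\sqrt{Wk_1}$. For $\alpha\ge\alpha_1$ we have $Z''+k_1^2Z=(\alpha^2-\alpha_1^2)Z\ge0$. Variation of constants now gives \eqref{eq:Ylow}.
\end{proof}

We use the classical asymptotic formula \cite[\S6.32]{Sz}
$$
 \alpha_1=\sqrt{2\nu}-2^{-1/3}(2\nu)^{-1/6}\big(c_0+o(1)\big),\qquad m\to\infty,
$$
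where $-c_0=-2.338\ldots$ is the largest zero of the Airy function $\mathrm{Ai}$. It implies
\begin{equation}\label{eq:zero}
 \alpha_1^2/\nu\to2,\qquad k_1\asymp m^{1/6},\qquad k_1\big(\sqrt{2\nu}-\alpha_1\big)\to c_0^{3/2}=3.57\ldots>\pi .
\end{equation}

\begin{lem}\label{lem:large}
There is an absolute constant $m_0$ such that, if $m\ge m_0$ and $M$ satisfies $(\mathrm{LY}_m)$, then \eqref{eq:near} holds with $u_0=\alpha_1^2$ and a circular arc $\Gamma_0$.
\end{lem}

\begin{proof}
Define $a$ by $(\nu-a)(u_0-\nu)=\nu^2/2$, so that $a/\nu\to\frac12$. The circle with diameter $[a,u_0]$ passes through $z_1$. Let $\Gamma_0$ be its upper arc from $u_0$ to $z_1$. With $w=\sqrt z$,
$$
 G(z)\frac{dz}z=2\omega(w)Y(w)\,dw,\qquad\omega(w):=e^{w^2/2}w^{-m-2}.
$$
Put $J=2P(u_0)\,\omega(\alpha_1)\sqrt{W/k_1}\,/k_1$. We show that the right side of \eqref{eq:near} is at least $(2-o(1))J$ and that the left side is at most $(1+o(1))J$. The error terms depend only on $m$.

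Consider the right side, whose integrand is nonnegative. By \eqref{eq:zero}, for large $m$ we may restrict the integral to $\alpha_1\le w\le\alpha_1+\pi/k_1$. There Theorem \ref{thm:harnack} gives $P(w^2)\ge(\alpha_1/w)^mP(u_0)$, and
$$
 \frac d{dw}\log\big(\omega(w)w^{-m}\big)=-\frac{k(w)^2+1}w\ge-\frac{k_1^2+1}{\alpha_1}=-o(k_1).
$$
So $P(w^2)\omega(w)\ge(1-o(1))P(u_0)\omega(\alpha_1)$ on this interval. Integrating \eqref{eq:Ylow} gives the bound $(2-o(1))J$.

On $\Gamma_0$, write $\re z=u_0-\tau$ and $w=\alpha+i\beta$. Then $0\le\tau\le u_0-\nu$ and $|z|^2=u_0^2-(u_0+a)\tau$. By Theorem \ref{thm:harnack} and \eqref{eq:Yup}, the left side of \eqref{eq:near} is at most
\begin{equation}\label{eq:arc}
 J\,k_1\int e^{\Theta(\tau)-\beta k(\alpha)}\,|dw|,
\end{equation}
where
$$
 \Theta(\tau)=-\frac\tau2-\frac{m+2}4\log\Big(1-\frac{(u_0+a)\tau}{u_0^2}\Big)+\frac{m\tau}2\,\frac{\log(u_0/a)}{u_0-a}.
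$$
The function $\Theta$ is convex and vanishes at $0$. At $\tau=u_0-\nu$, the quotient $\Theta/\tau$ tends to $-\frac12+\frac14\log\frac83+\frac13\log4=0.207\ldots$. Hence $\Theta\le0.21\tau$ for large $m$.

Let $\sigma=(u_0+a)/(u_0+|z|)$, so that $u_0-|z|=\sigma\tau$. Since $\nu\sqrt{3/2}\le|z|\le u_0$, we have $0.6\le\sigma\le0.8$ for large $m$. Furthermore,
$$
 2\beta^2=(1-\sigma)\tau,\qquad2\big(k(\alpha)^2-k_1^2\big)=(1+\sigma)\tau .
$$
These identities give $\tau\le10\beta^2$ and $\beta k(\alpha)\ge\frac12\sqrt{1-\sigma^2}\,\tau\ge0.3\tau$. Consequently
$$
 \Theta-\beta k(\alpha)\le\min\big\{-0.3k_1\beta,\ -k_1\beta+2.1\beta^2\big\}.
$$
After division by $\sqrt\nu$, the curves traced by $w$ converge smoothly to an arc that leaves the real axis at a right angle and does not return to it. So, if $s$ is the arc length in the $w$-plane measured from $\alpha_1$, then $cs\le\beta\le s$ and $\beta=s(1+O(s/\sqrt\nu))$, with absolute constants. Substitute $s=s'/k_1$ in \eqref{eq:arc}. The integrand is at most $e^{-0.3cs'}$, and since $k_1\to\infty$, its upper limit is at most $e^{-s'}$. Thus \eqref{eq:arc} is at most $(1+o(1))J$.
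\end{proof}

Together, the lemmas give Theorem \ref{thm:main} in a more general form.

\begin{thm}\label{thm:main2}
Assume $(\mathrm{LY}_N)$, and let $\delta_0=\lceil m_0\rceil+1$. Then $K_R^\delta\ge0$ for all $R>0$ if $\delta\ge\max\{\lceil N\rceil+1,\delta_0\}$, and also if $N\le3$ and $\delta\ge5$.
\end{thm}

\begin{proof}
Take $m=\max\{\lceil N\rceil,\delta_0-1\}$ in the first case and $m=4$ in the second. Then $(\mathrm{LY}_m)$ holds. Lemma \ref{lem:far}, combined with Lemma \ref{lem:large} or Lemma \ref{lem:small}, gives \eqref{eq:goal}. Hence $K_1^{m+1}\ge0$. Scaling the metric gives $K_R^{m+1}\ge0$ for every $R$, and \eqref{eq:RL} covers all larger exponents.
\end{proof}

We turn to closed manifolds with no condition on the curvature.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
For (2), we check $(\mathrm{LY}_N)$ for some $N$. Zhang \cite[Theorem 1.1]{Z} proved that on a closed manifold $-t\Delta\log q\le C(M)$ for $0<t\le1$ and all positive solutions $q$ of the heat equation. For $t\ge1$, normalize $\int_Mq=1$. Then $q\ge\min p_1>0$, and the eigenfunction expansion gives $|\nabla q|+|\Delta q|\le Ce^{-ct}$. So $-t\Delta\log q$ is bounded above for all $t$, uniformly in $q$, and Theorem \ref{thm:main2} applies.

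For (1), write $\rho=\rho(x,y)$ and $A=R\rho$. Constants may now depend on $M$ and $\delta$. We use two results of H\"ormander \cite{H}:
\begin{gather}
 \sum_{\lambda\le\lambda_j\le\lambda+1}e_j(x)^2\le C(1+\lambda)^{d-1},\label{eq:H1}\\
 \sum_{\lambda_j\le\lambda}e_j(x)e_j(y)=\frac1{(2\pi)^d}\int_{|\xi|\le\lambda}e^{i\rho\xi_1}\,d\xi+O\big((1+\lambda)^{d-1}\big),\label{eq:H2}
\end{gather}
where the second holds uniformly when $\lambda\rho$ is bounded.

Suppose first that $A\ge1$. We compare $S_R^\delta$ with the Poisson semigroup
\begin{equation}\label{eq:sub}
 e^{-sL}=\frac s{2\sqrt\pi}\int_0^\infty e^{-s^2/4t}\,e^{t\Delta}\,t^{-3/2}\,dt
\end{equation}
at $s=\delta/R$. The Gaussian lower bound \cite{LY} gives $p_t(x,y)\ge c\rho^{-d}$ for $\rho^2\le t\le2\rho^2$. So the kernel of $e^{-\delta L/R}$ at $(x,y)$ is at least $c\rho^{-d}A^{-1}$.

Let $b(\lambda)=(1-|\lambda|)_+^\delta-e^{-\delta|\lambda|}$. The two corners at $0$ cancel. Thus $b$ is a Schwartz function plus $C_c^\infty$ multiples of $|\lambda|^3$ and $(1\mp\lambda)_+^\delta$. Its Fourier transform $\hat b(\tau)$ is therefore a symbol of order $-4$ plus $e^{\pm i\tau}$ times symbols of order $-\delta-1$. Take an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define $b_A$ by $\hat b_A(\tau)=(1-\chi(\tau/A))\hat b(\tau)$. Integration by parts gives
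$$
 |b_A(\lambda)|\le CA^{-3}(1+A\lambda)^{-d-1}+CA^{-\delta}(1+A|\lambda-1|)^{-d-1},\qquad\lambda\ge0 .
$$
By the finite propagation speed of $\cos\tau L$, the kernels of $b(L/R)$ and $b_A(L/R)$ agree at $(x,y)$. Since $\rho$ is bounded, \eqref{eq:H1} shows that their common value has modulus at most
$$
 C\sum_{n\ge0}(1+n)^{d-1}\Big[\frac{A^{-3}}{(1+\rho n)^{d+1}}+\frac{A^{-\delta}}{(1+\rho|n-R|)^{d+1}}\Big]
 \le C\rho^{-d}\big(A^{-3}+A^{d-1-\delta}\big).
$$
As $\delta>d$, there is $A_0$ such that $K_R^\delta(x,y)\ge c\rho^{-d}A^{-1}=cR^dA^{-d-1}$ whenever $A\ge A_0$.

For $A\le A_0$, integrating \eqref{eq:H2} in $\lambda$ gives
$$
 R^{-d}K_R^\delta(x,y)=\frac1{(2\pi)^d}\int_{\RR^d}(1-|\xi|)_+^\delta\,e^{iA\xi_1}\,d\xi+O(1/R),\qquad R\ge1 .
$$
With the exponent $\frac{d+1}2$ in place of $\delta$, this integral is nonnegative (\cite{A1,G1}), and it is positive for small $A$. Since $\delta>\frac{d+1}2$, \eqref{eq:RL} shows that the integral with exponent $\delta$ is positive for every $A$. It has a positive minimum on $[0,A_0]$, which proves (1).
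\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
On $\SS^d$, the operator $L$ has the eigenvalues
$$
 \lambda_n=\sqrt{n(n+d-1)}=n+\tfrac{d-1}2+O(1/n),
$$
with multiplicities $d_n\sim2n^{d-1}/(d-1)!$. With normalized surface measure, the kernel of $e^{-zL}$ at $(x,-x)$ is $\Pi(z)=\sum_n(-1)^nd_ne^{-z\lambda_n}$, and
$$
 \int_0^\infty e^{-zR}R^\delta K_R^\delta(x,-x)\,dR=\Gamma(\delta+1)\,z^{-\delta-1}\Pi(z),\qquad\re z>0 .
$$
Suppose that $K_R^\delta(x,-x)\ge0$ for all large $R$. Comparing $z=s+i\pi$ with $z=s$ gives $|\Pi(s+i\pi)|\le C(1+s^{-\delta-1}\Pi(s))$ for $0<s\le1$. By \eqref{eq:sub} and the bound $p_t(x,-x)\le C\min\{t,1\}$, we have $\Pi(s)=O(s)$. On the other hand, $(-1)^ne^{-i\pi\lambda_n}$ converges, so $|\Pi(s+i\pi)|\sim2s^{-d}$ as $s\to0$. Hence $\delta\ge d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polya}]
By Williamson's theorem \cite{W}, the hypotheses give $\varphi(\lambda)=\int(1-\lambda/R)_+^n\,d\mu(R)$ for a probability measure $\mu$ on $(0,\infty)$. So $\varphi(L)$ is an average of the operators $S_R^n$, which preserve nonnegativity.

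By \eqref{eq:RL} and scaling, it remains to show that $S_1^{m+1}$ preserves integrals, with $m$ as in the proof of Theorem \ref{thm:main2}. Let $g$ increase to $1$. The heat flow preserves integrals because $\Ric$ is bounded below, so $P(u)\to\int_Mf$ for $u>0$. By Theorem \ref{thm:harnack} and Vitali's theorem, the same limit holds for $\re z>0$. The proof of Lemma \ref{lem:far}, with $P(u)\le\|f\|_1$, supplies an integrable majorant. Lemma \ref{lem:rep} at $\lambda=0$ then gives $\int_MS_1^{m+1}f=\int_Mf$. The bound on $L^p$ follows by symmetry and interpolation.
\end{proof}

Our arguments do not close the gap in \eqref{eq:gap}, and they do not settle the endpoint $\delta=d$ in Theorem \ref{thm:closed}. The proof of that theorem gains one power from the spectral cluster bound \eqref{eq:H1}, whose constant depends on $M$. The theorems of Fej\'er and Kogbetliantz suggest that the sphere is the extreme case.

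\begin{conj}
If $\Ric\ge0$ on $M$, then $K_R^d\ge0$ for all $R>0$. Equivalently, $\delta_*(d)=d$ for every $d$.
\end{conj}

\end{document}
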